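\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Dp}{\Delta_\pi}
\newcommand{\DK}{\Delta_K}
\newcommand{\Dg}{\Delta_\gamma}
\newcommand{\Ds}{\Delta_s}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{\bf Isospin Breaking in $\pi K$ Scattering at Threshold\\
to All Orders in the Strange Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a low-energy theorem for the isospin breaking correction to the
$\pi^-K^+\to\pi^0K^0$ amplitude at threshold, valid to all orders in $m_s$.
The leading electromagnetic term, the leading strong term and all chiral logarithms
through fourth order are fixed by the pion and kaon mass splittings. This removes the
largest uncertainty of the existing one-loop calculations. In units of the current
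algebra amplitude we obtain a correction of $(2.65\pm0.48)\%$, in place of
$(1.4\pm0.8)\%$. The correction to the width of the $\pi K$ atom becomes
$\delta_K=0.060\pm0.008$, in place of $0.040\pm0.022$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\pi^-K^+$ atom decays through the transition $\pi^-K^+\to\pi^0K^0$. Its lifetime
measures the scattering length $a_0^-=(a_0^{1/2}-a_0^{3/2})/3$, provided that the effects
of $e^2$ and $m_d-m_u$ are known. We denote both parameters by $\delta$ and set
\[
m=M_{\pi^\pm},\quad M=M_{K^\pm},\quad \Sigma=M+m,\quad r=\frac mM,\quad
\Delta_P=M^2_{P^\pm}-M^2_{P^0}.
\]
Write the amplitude as $T=-\sqrt2X$, and let $X_{\rm thr}$ be its real part at threshold
with the Coulomb singularities removed. The isospin breaking correction $\rho$ is defined by
\begin{equation}\label{def}
\frac{X_{\rm thr}}{8\pi\Sigma}=a_0^-+a_{\rm CA}\,\rho,\qquad
a_{\rm CA}=\frac{mM}{8\pi\Sigma F_\pi^2}.
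\end{equation}

Nehme and Talavera \cite{NT} and Kubis and Mei{\ss}ner \cite{KM} calculated $\rho$ at one
loop in three-flavour chiral perturbation theory. The terms in eq.~(30) of \cite{KM} add
up to $\rho=(1.4\pm0.8)\%$. The bound state problem was treated later
\cite{Schweizer,JS}. It leads to the correction $\delta_K=0.040\pm0.022$ to the width
\cite{Schweizer}, which is the value used by the DIRAC collaboration \cite{DIRAC}.
Two things limit these results. Their error is dominated by electromagnetic low-energy
constants that are enhanced by $M/m$ \cite{KM2}. In addition, the one-loop terms are as
large as the tree terms, so that the truncation of the series in $m_s$ is not under
control.

Our aim is to determine the large terms without expanding in $m_s$. Split
$\DK=\Dg+\Ds$ into its electromagnetic and strong parts and let
\[
L_P=\log\frac{M_P^2}{\mu^2},\qquad \ell=-\frac{L_\pi}{16\pi^2}.
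\]
We shall show that, to first order in $\delta$,
\begin{align}
\rho={}&\frac{\Dg}{2mM}
+\left[\frac{\Dp-\DK}{4M^2}+\left(3e^2-\frac{5\Dp}{3F_\pi^2}\right)\ell+e^2\kappa_0\right]
\nonumber\\
&+r\left[\left(\frac{25\Dg-17\Ds+2\Dp}{12F_\pi^2}-3e^2\right)\ell
+e^2\kappa_1+\frac{\Ds}{F_\pi^2}\kappa_2\right]+{\cal O}(\delta\,m^2\log^2m).
\label{LET}
\end{align}
The constants $\kappa_i$ depend on $m_s$ and $\mu$ but not on the light quark masses.
The numerical coefficients receive no corrections in $m_s$. In particular the term
enhanced by $1/m$ is given by $\Dg$, which is known from the lattice.

The framework with a heavy kaon is due to Roessl \cite{Roessl}, and photons were included
in it for the kaon masses in \cite{Blum}. The idea of fixing isospin breaking contact terms
by the mass splitting of the target comes from pion--nucleon scattering
\cite{Weinberg,GILMR,HKM}. The first line of eq.~(\ref{LET}) is the kaon counterpart of the
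third order nucleon result of \cite{HKM}, and the second line goes one order further.
To our knowledge neither line has been given for $\pi K$ scattering.

Secs.~\ref{s:lag} and \ref{s:lo} contain the lagrangean and the tree amplitudes.
Sec.~\ref{s:neu} sets up the loop calculation and applies it to the neutral channel.
The charge exchange loops are evaluated in sec.~\ref{s:cex}, and sec.~\ref{s:thr} completes
the derivation of eq.~(\ref{LET}). Numerical results follow in sec.~\ref{s:res} and the
application to the atom in sec.~\ref{s:per}. The longer formulae are in the appendices.

\section{The effective lagrangean}\label{s:lag}

We expand in $m_u$ and $m_d$ at fixed $m_s$. Pion momenta and $e$ count as ${\cal O}(p)$,
and $m_d-m_u$ as ${\cal O}(p^2)$. For the pion field we choose
\[
U=u^2=\sigma+i\phi\cdot\tau,\qquad \phi=\pi/F,\qquad \sigma=\sqrt{1-\phi^2}.
\]
With $m_0^2=m^2-\Dp$, the lowest order pion lagrangean is
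\begin{equation}\label{Lpi}
{\cal L}_\pi=\frac{F^2}{2}\left[(\partial\phi)^2+(\partial\sigma)^2\right]
+F^2m_0^2\sigma-\frac{F^2}{2}\Dp(\phi_1^2+\phi_2^2).
\end{equation}
At first order in $\delta$ the splitting $\Dp$ is purely electromagnetic. In these
coordinates it enters only the propagators. The four-pion vertex is
$\delta^{ab}\delta^{cd}(s-m_0^2)/F^2$ plus permutations, also off shell.

The doublet $K=(K^+,K^0)$ is a matter field with covariant derivative
\begin{equation}\label{cov}
\nabla_\mu=\partial_\mu+\tfrac12[u^\dagger,\partial_\mu u]
=\partial_\mu+\frac{i\,\tau\cdot(\phi\times\partial_\mu\phi)}{2(1+\sigma)}.
\end{equation}
Photons couple minimally to $\phi$ and $K$. Parity forbids a $KK\pi$ vertex.

At second order we need all operators that are not proportional to the unit matrix on the
kaon line. The quark mass matrix supplies one, and so does a single isovector charge
spurion:
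\begin{align}
\chi_3&=\tfrac12(u\tau_3u+u^\dagger\tau_3u^\dagger)=\tau_3-\frac{\phi_3\,\phi\cdot\tau}{1+\sigma},
\nonumber\\
Q_+&=\tfrac12(u\tau_3u^\dagger+u^\dagger\tau_3u)=\sigma\tau_3+\frac{\phi_3\,\phi\cdot\tau}{1+\sigma}.
\label{spur}
\end{align}
There are no others. The anticommutator of two traceless $2\times2$ matrices is a multiple
of the unit matrix. The commutator of the left and right charge spurions is odd under
parity. The commutator $[u_\mu,u_\nu]$ of two axial vectors
$u_\mu=iu^\dagger\partial_\mu Uu^\dagger$ vanishes when contracted with the kaon velocity
$v^\mu v^\nu$. Hence
\begin{equation}\label{LK}
{\cal L}_K=\nabla_\mu K^\dagger\nabla^\mu K-\bar M^2K^\dagger K
-\tfrac12K^\dagger\left(\bar\Delta_\gamma Q_++\bar\Delta_s\chi_3\right)K+{\cal L}_0,
\end{equation}
where ${\cal L}_0$ collects the second order terms proportional to the unit matrix. The
couplings $\bar\Delta_\gamma$ and $\bar\Delta_s$ are the two parts of the kaon splitting at
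lowest order. Like all couplings here they are exact in $m_s$.

\section{Isospin breaking corrections at leading order}\label{s:lo}

Eq.~(\ref{LK}) gives for $\pi^a(q)K(p)\to\pi^c(q')K(p')$
\begin{equation}\label{tree}
F^2T^{ca}=\tfrac12[\tau^c,\tau^a]\,w+\delta^{ca}\left(V+\tfrac12\bar\Delta_\gamma\tau_3\right)
+f(\delta^{ca}-\delta^{c3}\delta^{a3})-b\,(\delta^{a3}\tau^c+\delta^{c3}\tau^a),
\end{equation}
with
\[
w=\tfrac14(p+p')\cdot(q+q'),\qquad b=\tfrac14(\bar\Delta_\gamma-\bar\Delta_s).
\]
The terms $V=c_1m_0^2+c_2\,q\cdot q'+c_3(v\cdot q)(v\cdot q')$ and $f={\cal O}(e^2)$ come
from ${\cal L}_0$. Their values will not be needed. In the physical channels $F^2T$ reads
\begin{equation}\label{chan}
\begin{array}{ll@{\qquad}ll}
\pi^-K^+\to\pi^0K^0:&-\sqrt2\,(w+b),&\pi^+K^0\to\pi^0K^+:&\sqrt2\,(w-b),\\[2pt]
\pi^-K^+\to\pi^-K^+:&w+V+f+\frac12\bar\Delta_\gamma,&
\pi^+K^0\to\pi^+K^0:&w+V+f-\frac12\bar\Delta_\gamma,\\[2pt]
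\pi^0K^0\to\pi^0K^0:&V-\frac12\bar\Delta_s,&\pi^0K^+\to\pi^0K^+:&V+\frac12\bar\Delta_s.
\end{array}
\end{equation}
For external particles $w=\nu\equiv(s-u)/4$. At the $\pi^-K^+$ threshold
\begin{equation}\label{kin}
s=\Sigma^2,\qquad \nu=mM+\frac{\DK}{4}+\frac{m(\Dp-\DK)}{4\Sigma},\qquad
t=-\Dp+\frac{m(\Dp-\DK)}{\Sigma}.
\end{equation}
Since $\DK/4+b=\Dg/2$ at this order,
\begin{equation}
F^2X=\nu+b=mM+\frac{\Dg}{2}+\frac{m(\Dp-\DK)}{4\Sigma}.
\end{equation}
The strong splitting cancels in the term of order $m^0$, while the electromagnetic one
doubles. This accounts for the first two terms of eq.~(\ref{LET}). It remains to find what
higher orders add to them.

\section{$\pi^0K^0\to\pi^0K^0$ process}\label{s:neu}

\subsection{General framework}\label{s:gen}

The leading amplitude is ${\cal O}(p)$. Each loop adds two orders and each second order
kaon vertex adds one. Through ${\cal O}(p^4)$ we therefore need tree graphs, and one-loop
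graphs with at most one second order kaon vertex. We expand first in $\delta$ and then in
$m$. Orders $p^2$, $p^3$ and $p^4$ give terms $\delta$, $\delta m$ and $\delta m^2$ in the
threshold amplitude.

Loop momenta of order $M$ only renormalize the counter-terms. For soft momenta a threshold
graph has the single scale $m$, so in $d$ dimensions it is a sum of integer powers of $m$
times $m^{d-4}$. Its chiral logarithm is thus fixed by its pole at $d=4$. We write $\doteq$
for equality up to higher orders, counter-terms and non-logarithmic loop terms. The last
two are classified in sec.~\ref{s:thr}. Loop integration is denoted by
$\langle\cdots\rangle$, see app.~\ref{a:int}.

Consider a $\pi K$ bubble of total momentum $P$, with internal masses $m_c$, $M_c$ and pion
momentum $k$. Let $R=\sqrt{P^2}$ and $\omega=P\cdot k/R$. A factor $k^2-m_c^2$ cancels the
pion propagator and leaves a scaleless soft integral. We may therefore put $k^2=m_c^2$ in
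the vertices $W_{1,2}$ and in the kaon propagator. The bubble becomes
\begin{equation}\label{bub}
\frac1{2R}\left\langle\frac{W_1W_2}{(k^2-m_c^2)(\omega_c-\omega)}\right\rangle
\doteq\frac{\ell}{2R}\,\lb W_1W_2\rb_{m_c},\qquad
\omega_c=\frac{R^2+m_c^2-M_c^2}{2R}.
\end{equation}
The double bracket is linear and, by app.~\ref{a:int},
\begin{equation}\label{br}
\lb1\rb=2\omega_c,\qquad \lb\omega\rb=2\omega_c^2-m_c^2,\qquad
\lb\omega^2\rb=\omega_c(2\omega_c^2-m_c^2).
\end{equation}
At a vertex whose external kaon has momentum $p_e$,
\begin{equation}\label{woff}
w=\tfrac14\left(R^2-p_e^2-m_c^2+2p_e\cdot k\right).
\end{equation}

\subsection{Scattering length}

By crossing, the neutral amplitude is even in $\nu$, so no tree graph gives a term
$\delta m$. The only third order loops are the $s$- and $u$-channel bubbles with
intermediate $\pi^-K^+$. They have $\omega_c=\pm m_0$ and $w=M(\omega\pm m_0)/2$. Their sum is
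$Mm_0^2\,[J(m_0)+J(-m_0)]/F^4$, with $J$ defined in eq.~(\ref{J}). This is a pure square
root, which describes the nearby charged threshold. Unitarity fixes its coefficient to all
chiral orders. Together with eq.~(\ref{chan}) we obtain
\begin{equation}\label{neutral}
a_0(\pi^0K^0)=a_0^+(M_{\pi^0},M_{K^0})-\frac{\Ds}{16\pi\Sigma F_\pi^2}
-2(a_0^-)^2\sqrt{2\mu_{\pi K}(\Sigma-M_{\pi^0}-M_{K^0})}+\cdots,
\end{equation}
where $\mu_{\pi K}=mM/\Sigma$ and $a_0^+$ is the isospin even scattering length. The
omitted terms are of order $\delta m^2$, up to logarithms, or of higher order in $\delta$.
The two corrections are the kaon versions of Weinberg's term \cite{Weinberg} and of the
unitary cusp \cite{Bernstein,HKM}. The cusp is of order $\sqrt\delta$ and is not seen in an
expansion linear in the mass differences.

\section{$\pi^-K^+\to\pi^0K^0$ process}\label{s:cex}

We abbreviate $x=m^2\ell/F^2$. Inside loops the bars on $\Dg$ and $\Ds$ can be dropped.

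\subsection{Tadpoles and external legs}

Let $G_+\doteq-x$ and $G_0\doteq-m_0^2\ell/F^2$ be the coincident propagators of a charged
and of the neutral component of $\phi$. Both charge exchange vertices carry the factor
$2/(1+\sigma)=1+\phi^2/4+\cdots$. The two fields in $\phi^2$ can be contracted with each
other, or one of them with an undifferentiated field of the vertex. This multiplies $\nu$
by $1+\frac14(2G_++G_0)+\frac14(G_++G_0)$ and $b$ by $1+\frac74G_+$.

The pion legs give $1-\frac12(G_++G_0)$, by eq.~(\ref{Lpi}). The kaon legs have no
logarithm at this order. Altogether
\begin{equation}\label{Xtad}
F^2X_{\rm tad}\doteq-\tfrac14x\nu-\tfrac34xb.
\end{equation}
The same contractions in eq.~(\ref{spur}) give the physical splittings. With the standard
expression for the decay constant at $e=0$,
\begin{equation}\label{ren}
\Dg\doteq\bar\Delta_\gamma(1+x),\qquad \Ds\doteq\bar\Delta_s\left(1+\tfrac12x\right),\qquad
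F_\pi\doteq F\left(1+m_0^2\ell/F^2\right).
\end{equation}

\subsection{The $t$-channel}

The kaon absorbs a $\pi^-$ of momentum $l+n/2$ and emits a $\pi^0$ of momentum $l-n/2$,
where $n=q-q'$. With $\bar q=(q+q')/2$,
\begin{equation}
F^4X_t=\left\langle
\frac{\left[\frac12(p+p')\cdot l+b\right]\left[(\bar q-l)^2-m_0^2\right]}
{[(l+n/2)^2-m^2][(l-n/2)^2-m_0^2]}\right\rangle.
\end{equation}
We insert eq.~(\ref{tint}) and use $(p+p')\cdot\bar q=2\nu$. The terms containing $n^\mu$
are of second order in $\delta$, because $(p+p')\cdot n=-\DK$ and $\bar q\cdot n=\Dp/2$.
This leaves
\begin{equation}\label{Xt}
F^2X_t\doteq-x\nu+\frac{\nu\ell}{F^2}\left(\frac{\Dp}{2}+\frac t6\right)+2xb.
\end{equation}

\subsection{The $s$- and $u$-channels}

The intermediate states are $\pi^-K^+$ and $\pi^0K^0$ in the $s$-channel, and $\pi^+K^0$ and
$\pi^0K^+$ in the $u$-channel. Upper signs will refer to the $s$-channel. Define
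\[
w_\pm=\tfrac12M(\omega\pm m),\qquad V_\pm=c_1m_0^2\pm(c_2+c_3)\,m\omega.
\]
From eq.~(\ref{kin}), $u=(M-m)^2-\DK+{\cal O}(\delta m)$. For an internal charged pion,
eq.~(\ref{woff}) then gives $w=w_\pm$ at the elastic vertex and $w=w_\pm\pm\DK/4$ at the
charge exchange vertex. The latter shift combines with $\pm b$ into $\pm\Dg/2$.

We may set $R=M\pm m$ and $\omega_c=\pm m$. Indeed, the shift of $\omega_c$ is at most
${\cal O}(\delta m)$ for a charged pion. For a neutral pion it is ${\cal O}(\delta)$, but
that graph already contains a second order vertex. The components of $k$ orthogonal to $P$
contribute in proportion to $p_\perp\cdot p'_\perp$, which is at most ${\cal O}(\delta m)$.
All these effects are ${\cal O}(\delta m^3)$ or smaller in $X$.

Eqs.~(\ref{chan}) and (\ref{bub}) now give $F^4X_{s+u}\doteq\ell\,(B_+-B_-)$, where
\begin{equation}
B_\pm=\frac{\lb(w_\pm\pm\frac12\Dg)(w_\pm+V_\pm+f\pm\frac12\Dg)\rb_m
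+\lb w_\pm(V_\pm\mp\frac12\Ds)\rb_{m_0}}{2(M\pm m)}.
\end{equation}
Products of two second order terms are to be dropped. From eq.~(\ref{br}),
\[
\lb w_\pm\rb_m=\tfrac32Mm^2,\qquad \lb w_\pm^2\rb_m=\pm\tfrac54M^2m^3,\qquad
\lb w_+V_+\rb_{m_c}=\lb w_-V_-\rb_{m_c}.
\]
All the unknown couplings $c_i$ and $f$ therefore cancel between the two channels, and
\begin{equation}\label{Xsu}
F^2X_{s+u}\doteq\tfrac54x\,mM+\tfrac34x\,(2\Dg-\Ds).
\end{equation}
This cancellation is the reason why the fourth order logarithm is fixed by the splittings.

The square root in eq.~(\ref{J}) does not enter $X_{\rm thr}$. It vanishes for the
$\pi^-K^+$ state, is imaginary for the open $\pi^0K^0$ channel and is absent in the
$u$-channel.

\subsection{Soft photon contribution}\label{s:ph}

Photon loops may be evaluated in the isospin limit, where only the vertex $w$ exchanges
charge. We keep their full dependence on $m$ and $M$, since the same graphs occur with three
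flavours. We work in Feynman gauge and regulate both ultraviolet and infrared divergences
dimensionally. The wave function factors then equal one. Evaluating the integrals exactly at
threshold omits the Coulomb pole and yields the constant term \cite{BS}.

Put $p=Mv$, $q=mv$, $D_K=k^2+2Mv\cdot k$ and $D_\pi=k^2-2mv\cdot k$. Then
$\Sigma k^2=mD_K+MD_\pi$ and
\begin{equation}\label{N}
N\equiv(2Mv+k)\cdot(2mv-k)=4mM-D_K-D_\pi+k^2=4mM-\frac{MD_K+mD_\pi}{\Sigma}.
\end{equation}
The first form and eq.~(\ref{phint}) give
\begin{gather}
\delta_V\equiv-e^2\left\langle\frac{N}{k^2D_KD_\pi}\right\rangle
=-\frac{e^2}{16\pi^2}\left[5+3\,\frac{ML_\pi+mL_K}{\Sigma}\right],\nonumber\\
\left\langle\frac N{k^2D_\pi}\right\rangle=\frac MmS_\pi,\qquad
\left\langle\frac N{k^2D_K}\right\rangle=\frac mMS_K,\qquad
S_P=\frac{M_P^2(4-3L_P)}{16\pi^2}.
\end{gather}
Here $e^2S_P$ is the photon loop contribution to $M_P^2$. With the second form of $N$, the
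exchange of a photon between the incoming mesons contributes to $F^2X$
\[
-\frac{e^2}4\left\langle\frac{N^2}{k^2D_KD_\pi}\right\rangle
=mM\delta_V+\frac{e^2}{4\Sigma}\left(\frac{M^2}mS_\pi+\frac{m^2}MS_K\right).
\]
A photon joining the vertex to the pion leg contributes
\[
-\frac{e^2}4\left\langle\frac{(2mv-k)\cdot(2(M-m)v+k)}{k^2D_\pi}\right\rangle
=-\frac{e^2}4\,\frac{M-m}m\,S_\pi,
\]
and the kaon leg gives the same with $m\leftrightarrow M$. The sum is
\begin{equation}\label{Xg}
F^2X_\gamma=mM\delta_V+\frac{e^2(mS_\pi+MS_K)}{4\Sigma}\doteq3e^2\ell\,m(M-m).
\end{equation}
As $m\to0$ the full expression tends to $e^2S_K/4$. This is the contribution to $b$ that
eq.~(\ref{LK}) requires for a kaon splitting $e^2S_K$, which checks the calculation.

\section{Threshold expansion}\label{s:thr}

Adding eqs.~(\ref{Xtad}), (\ref{Xt}), (\ref{Xsu}) and (\ref{Xg}) to the tree term gives
\begin{align}
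F^2X\doteq{}&\nu+b+\tfrac54x\,(mM-\nu+b)+\tfrac34x\,(2\Dg-\Ds)\nonumber\\
&+\frac{\nu\ell}{F^2}\left(\frac\Dp2+\frac t6\right)+3e^2\ell\,m(M-m).
\end{align}
By eq.~(\ref{ren}), $b\doteq\frac14(\Dg-\Ds)-\frac14x\Dg+\frac18x\Ds$. With the threshold
values (\ref{kin}),
\begin{align}
F^2X_{\rm thr}\doteq{}&mM+\frac\Dg2+\frac{m(\Dp-\DK)}{4\Sigma}
+mM\ell\left(3e^2+\frac{\Dp}{3F^2}\right)\nonumber\\
&+\frac x{12}\,(13\Dg-17\Ds+2\Dp)-3e^2m^2\ell.\label{Xthr}
\end{align}

As in \cite{NT,KM}, $a_0^-$ refers to the isospin symmetric theory with masses $m$, $M$ and
the physical value of $F_\pi$. Eq.~(\ref{Xthr}) at $\delta=0$ gives the known result
$a_0^-\doteq a_{\rm CA}(1+2x)$ \cite{Roessl}. In the broken theory the pion mass in $F_\pi$
is the neutral one, so that
\[
\frac1{F^2}\doteq\frac1{F_\pi^2}\left(1+2x-\frac{2\Dp\ell}{F_\pi^2}\right).
\]
In the difference (\ref{def}) this turns $\frac13\Dp$ into $-\frac53\Dp$ and $13\Dg$ into
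$25\Dg$. We have thus obtained all the explicit terms of eq.~(\ref{LET}).

It remains to show that the terms left out have the form of the $\kappa_i$. They are of
order $p^3$ or $p^4$ and contribute $\delta m$ or $\delta m^2$ to $X$. We must exclude a term
$(m_d-m_u)\,m$.

In loops $m_d-m_u$ appears only through $\Ds$. It replaces a factor $mM$ in a graph of order
$Mm^3$, and so gives at most $\Ds m^2$.

For tree graphs we use a symmetry at $e=0$. Crossing the pions and reversing time turns the
process into $\pi^+K^0\to\pi^0K^+$ at $-\nu$. Interchanging the $u$ and $d$ quarks brings
back the original process, with a minus sign from the $\pi^0$. Therefore
\begin{equation}
X(\nu,t;m_d-m_u)=-X(-\nu,t;m_u-m_d),
\end{equation}
and a term $(m_d-m_u)\,\nu$ is forbidden. The polynomial of orders $p^3$ and $p^4$ is then a
combination of
\[
\nu m_0^2,\quad \nu t,\quad \nu^3,\quad e^2\nu,\quad \delta m_0^2,\quad \delta t,\quad
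\delta\nu^2.
\]
By eq.~(\ref{kin}) each of these differs from its isospin limit only by terms $e^2m$,
$\delta m^2$ and higher. This completes the derivation of eq.~(\ref{LET}).

The separation of QCD from electromagnetism is a convention. Changing it shifts $\Dg$ by
${\cal O}(e^2m^2)$ and $F_\pi$ by ${\cal O}(e^2)$. This only redefines $\kappa_1$ and
$\kappa_0$.

There are two independent checks. The third order logarithms in eq.~(\ref{Xthr}) agree with
eq.~(18) of \cite{HKM} at $g_A=0$. At leading order in $m_s$, where $\Dg=\Dp$
\cite{Dashen}, eq.~(\ref{LET}) predicts the meson loop logarithms
\begin{equation}\label{check}
\frac{L_\pi}{16\pi^2F_\pi^2}
\left[\left(\frac53-\frac94r\right)\Dp+\frac{17}{12}\,r\Ds\right].
\end{equation}
All three coefficients agree with the expansion of the three-flavour result of \cite{NT},
as can be read from eqs.~(\ref{hg}) and (\ref{hs}).

\section{Results and discussion}\label{s:res}

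\subsection{Matching to three flavours}

We take the terms that the theorem leaves open from the one-loop calculation. For this
purpose we use the one-loop mass formulae to eliminate $K_{11}^r$, $L_8^r$ and the
$\pi^0$--$\eta$ mixing angle in favour of $\Dg$ and $\Ds$. The constants $L_i^r$ and $K_i^r$
are those of \cite{GL,Urech}. As described in app.~\ref{a:su3}, the result is
\begin{equation}\label{one}
\rho_{\rm 1\,loop}=\rho_M+\rho_\gamma+\frac{h_\gamma\Dp+h_s\Ds}{16\pi^2F_\pi^2}+\rho_L+\rho_K,
\end{equation}
where $h_\gamma$ and $h_s$ are the meson loop functions (\ref{hg}), (\ref{hs}) and
\begin{align}
\rho_M&=\frac{\Dg-r^2\Dp}{2mM(1-r^2)}+\frac{\Dp-\DK}{4(M^2-m^2)},\nonumber\\
\rho_\gamma&=-\frac{e^2}{16\pi^2}\left[6+3\,\frac{L_\pi+rL_K}{1+r}
-\frac34\,\frac{L_K-r^2L_\pi}{1-r^2}\right],\nonumber\\
\rho_L&=-\frac{4L_3\,t}{F_\pi^2}
-\frac{L_5^r}{F_\pi^2}\left[4(2-r)\Dp+\frac{2r^2\Ds}{1-r^2}\right],\nonumber\\
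\rho_K&=-e^2\Big\{\tfrac83(K_1^r+K_2^r)+2K_3^r-K_4^r+\tfrac{20}9K_5^r+\tfrac29K_6^r\nonumber\\
&\qquad\quad+\frac r{1-r^2}\left[2K_3^r-K_4^r-\tfrac23(K_5^r+K_6^r-K_9^r-K_{10}^r)\right]\Big\}.
\end{align}
No low-energy constant is enhanced by $1/r$ any more.\footnote{The theorem requires the
total coefficient $4e^2/r$ for $K_{10}^r+K_{11}^r$ as $r\to0$. In \cite{NT} it is made of
$3e^2/r$ from the counter-term and $e^2/r$ from $\DK$ in the tree term. The coefficient
$\frac83e^2/r$ quoted in \cite{KM2} can likewise be only a part of the total.}

Within the one-loop calculation, eq.~(\ref{one}) is only one of many ways of distributing
higher orders. Eq.~(\ref{LET}) shows that it sums the $m_s$ dependence of the leading terms
correctly. It also supplies the one logarithm that is missing, which starts at two loops
with three flavours:
\begin{equation}\label{final}
\rho=\rho_{\rm 1\,loop}+\rho_{\log},\qquad
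\rho_{\log}=\frac{25}{12}\,r\,\frac{\Dg-\Dp}{F_\pi^2}\,\ell.
\end{equation}
Further corrections in $m_s$ affect only the $\kappa_i$ and the remainder in
eq.~(\ref{LET}).

\subsection{Input parameters}

We use $m=139.570$~MeV, $M=493.677$~MeV, $\Dp=1261.2$~MeV$^2$, $\DK=-3899.7$~MeV$^2$,
$F_\pi=92.3$~MeV and $\mu=770$~MeV.

The lattice calculation \cite{RM123} finds $\Dg/\Dp-1=0.80(11)$. With the measured $\Dp$
this gives $\Dg=2270(140)$~MeV$^2$. Its direct result for the electromagnetic mass
difference, $2.07(15)$~MeV, gives $2050(150)$~MeV$^2$. We adopt a range that covers both,
\begin{equation}
\Dg=(2200\pm150)~{\rm MeV}^2,\qquad \Ds=\DK-\Dg=(-6100\mp150)~{\rm MeV}^2.
\end{equation}

For the strong constants we keep $10^3L_3=-3.5\pm1.1$ and $10^3L_5^r=1.4\pm0.5$ \cite{BEG}.
The electromagnetic ones are the sum rule values of \cite{AM}, completed as in
\cite{CGPR}:
\[
10^3K^r_{1,\dots,6}=(-2.71,\ 0.69,\ 2.71,\ 1.38,\ 11.59,\ 2.77),\qquad
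10^3K^r_{9,10}=(2.2,\ 6.5).
\]
Each $K_i^r$ is given the error $\pm1/(16\pi^2)$, as in \cite{NT,KM}.

\subsection{Scattering lengths}

\begin{table}[t]
\centering
\begin{tabular}{lrr}
\hline
&One loop, inputs of \cite{KM}&Eq.~(\ref{final})\\
\hline
Mass splittings, $\rho_M$&$1.394$&$2.231$\\
Photon loops, $\rho_\gamma$&$0.120$&$0.120$\\
Meson loops, $h_\gamma$&$-0.179$&$-0.179$\\
Meson loops, $h_s$&$0.605$&$0.714$\\
Strong constants, $\rho_L$&$-0.147$&$-0.145$\\
Electromagnetic constants, $\rho_K$&$-0.365$&$-0.230$\\
Logarithm beyond one loop, $\rho_{\log}$&--&$0.140$\\
\hline
$\rho$&$1.43$&$2.65$\\
\hline
\end{tabular}
\caption{Contributions to $\rho$ in per cent.}\label{tab}
\end{table}

Table~\ref{tab} lists the contributions. Its first column is a check against the literature.
There we use $F_\pi=92.4$~MeV, the mixing angle $\epsilon=0.01$, $10^3L_8^r=0.9$ and the
$K_i^r$ of \cite{BU} as listed in \cite{NT}. The splittings are computed from
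eqs.~(\ref{mf1}) and (\ref{mf2}), at one loop in $\rho_M$ and at lowest order elsewhere. The
total reproduces the $1.4\%$ of \cite{KM}.

These older constants imply $\Dg\simeq1090$~MeV$^2$, about half of the lattice value. That
explains most of the difference between the columns. Once $\Dg$ is fixed the choice of the
$K_i^r$ matters little: using those of \cite{BU} in eq.~(\ref{final}) gives $2.52\%$.

The explicit terms of eq.~(\ref{LET}), in the order written there, are
\begin{equation}
(1.596+0.529+0.061+0.796)\%=2.98\%.
\end{equation}
The part of $\rho$ for which we still rely on the expansion in $m_s$ is thus $-0.33\%$. We
take its full size as the error from higher orders. For comparison, $30\%$ of each one-loop
entry in the table gives $0.24\%$ in quadrature, and lowering $\mu$ to $M$ in the explicit
logarithms changes them by $0.22\%$. This error is an estimate, not a bound. Our result is
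\begin{equation}\label{res}
\rho=\left(2.65\pm0.30_{K_i}\pm0.16_{\Dg}\pm0.05_{L_i}\pm0.33_{\rm h.o.}\right)\%
=(2.65\pm0.48)\%.
\end{equation}
The previous error of $0.8\%$ covered only the low-energy constants. The corresponding part
of ours is $0.34\%$. Since $m\,a_{\rm CA}=0.0709$, the shift of the scattering length is
\begin{equation}
m\left(\frac{X_{\rm thr}}{8\pi\Sigma}-a_0^-\right)=(1.88\pm0.34)\cdot10^{-3}.
\end{equation}

For the neutral channel, the two corrections in eq.~(\ref{neutral}) are
$+3.1\cdot10^{-3}/m$ and $-1.4\cdot10^{-3}/m$ at $m\,a_0^-=0.090$. We have not evaluated the
next order in that channel and assign no error to these numbers.

\section{Perspectives}\label{s:per}

At next-to-leading order in isospin breaking, the ground state width of the atom is
\cite{Schweizer}
\begin{align}
\Gamma&=8\alpha^3\mu_{\pi K}^2\,p^*\,(a_0^-)^2\,(1+\delta_K),\nonumber\\
\delta_K&=\frac{2a_{\rm CA}}{a_0^-}\,\rho
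+4\alpha\mu_{\pi K}(a_0^++a_0^-)(1-\log\alpha)-t\,(a_0^+)^2,
\end{align}
where $p^*=11.8$~MeV is the momentum of the decay products and $t$ is given in
eq.~(\ref{kin}). We use the Roy--Steiner values $m\,a_0^-=0.090\pm0.005$ and
$m\,a_0^+=0.045\pm0.012$ \cite{BDM}. The first term is then $0.042$, the second is $0.018$
and the third is negligible. Hence
\begin{equation}
\delta_K=0.060\pm0.008.
\end{equation}
This replaces $0.040\pm0.022$. Propagating the one-loop error of \cite{KM} directly would
give $\pm0.013$, with no allowance for higher orders. As in \cite{Schweizer}, $\delta_K$ does
not include vacuum polarization.

For $m\,a_0^-=0.090$ the lifetime is $3.44\cdot10^{-15}$~s. Isospin breaking now limits the
extraction of $a_0^-$ from the lifetime to $0.4\%$. This is below the $0.8\%$ induced through
$p^*$ by the $20$~keV error on the kaon mass difference. Further theoretical progress
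requires $\kappa_0$, or equivalently a better knowledge of $K_1^r,\dots,K_6^r$.

\section{Summary}

We have calculated the chiral logarithms of the $\pi^-K^+\to\pi^0K^0$ threshold amplitude
through fourth order in the two-flavour expansion, at first order in isospin breaking. The
isoscalar couplings cancel, and the result (\ref{LET}) holds to all orders in $m_s$. Its
explicit terms account for nearly the whole correction. The remainder has been taken from
the three-flavour one-loop calculation. The correction is almost twice the accepted value and
has a smaller error, although that error now includes an estimate of higher orders.

\appendix

\section{The three-flavour remainder}\label{a:su3}

Let $\Dp=2e^2ZF_\pi^2$, $\epsilon=\frac{\sqrt3}4(m_d-m_u)/(m_s-\hat m)$ and
$M_\eta^2=(4M^2-m^2)/3$. The one-loop mass formulae are \cite{GL,Urech}
\begin{align}
\Ds={}&-\frac{4\epsilon}{\sqrt3}(M^2-m^2)\left[1+\frac{M_\eta^2L_\eta-m^2L_\pi}{32\pi^2F_\pi^2}
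+\frac{8(M^2-m^2)}{F_\pi^2}(2L_8^r-L_5^r)\right],\label{mf1}\\
\frac{\Dg-\Dp}{e^2}={}&S_K-S_\pi+\frac{Z}{8\pi^2}\left[m^2(1+2L_\pi)-M^2L_K\right]
+8(M^2-m^2)(K_{10}^r+K_{11}^r-2ZL_5^r)\nonumber\\
&-\tfrac43M^2(K_5^r+K_6^r)+m^2\left[4K_3^r-2K_4^r+\tfrac43(K_9^r+K_{10}^r)\right].\label{mf2}
\end{align}
We start from the threshold formula in app.~B.2 of the arXiv text of \cite{NT}, normalized
to $F_\pi^2$, and subtract its isospin limit. The logarithm of the $\eta$ mass in that limit
is shifted by $\delta M_\eta^2=-(2\DK+\Dp)/3$. Including the shift cancels the poles of the
rational terms at $m^2=4M^2$. We then subtract $\rho_M$, evaluated with eqs.~(\ref{mf1}) and
(\ref{mf2}). What is left defines the other terms of eq.~(\ref{one}).

We depart from the formula of \cite{NT} in two places. Neither change is numerically
visible.
\begin{enumerate}
\item The photon loops are taken from eq.~(\ref{Xg}), which gives
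$\rho_\gamma=\delta_V-e^2(S_K-S_\pi)/[4(M^2-m^2)]$. This differs from \cite{NT} by
\[
\frac{e^2}{16\pi^2}\,\frac{M-m}{\Sigma}\left[\frac{2M}{\Sigma}\log\frac{M^2}{m^2}-4\right].
\]
The change is needed to obtain the term $3e^2\ell$ of eq.~(\ref{LET}) and of \cite{HKM}. At
the physical masses it happens to be only $-2\cdot10^{-5}$.
\item We drop a term $-1/(216r)$ from $h_\gamma$. It is excluded by eq.~(\ref{LET}) and would
contribute $-1.5\cdot10^{-5}$ to $\rho$. All other terms of order $1/r$ cancel.
\end{enumerate}
We have not recomputed the kaon and $\eta$ loops. After the rearrangement the loop functions
are
\begin{align}
h_\gamma={}&\frac{339-449r-712r^2-31r^3+r^4}{108(1-r)^2(1+r)}\nonumber\\
&-\frac{16-17r-8r^2}{18(1-r)(2+r)}\,j(r)
-\frac{32+35r-108r^2-40r^3+44r^4}{54(1-r)^2(1+r)(2-r)}\,j(-r)\nonumber\\
&+\frac1{216(1-r)^3(1+r)}\Big[9(40-134r+54r^2+14r^3-79r^4+15r^5)L_\pi\nonumber\\
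&\qquad+2(25+238r-108r^2+391r^3-56r^4)L_K\nonumber\\
&\qquad-(32+296r-270r^2+260r^3-121r^4-27r^5)L_\eta\Big],\label{hg}\\[4pt]
h_s={}&\frac{r(97-241r-283r^2+r^3)}{108(1-r)^2(1+r)}\nonumber\\
&-\frac{r(4+r)}{6(1-r^2)(2+r)}\,j(r)
-\frac{r(116-79r-156r^2+74r^3+8r^4)}{54(1-r^2)^2(2-r)}\,j(-r)\nonumber\\
&+\frac r{432(1-r)^3(1+r)^2}\Big[9(68-52r-198r^2+19r^3-17r^4)L_\pi\nonumber\\
&\qquad-2(94-185r-915r^2+46r^3-20r^4)L_K\nonumber\\
&\qquad-(424-260r+210r^2+241r^3-275r^4)L_\eta\Big],\label{hs}
\end{align}
with
\[
j(r)=\frac{\sqrt{(1-r)(2+r)}}{1+r}
\left[\arctan\left(\frac12\sqrt{\frac{2+r}{1-r}}\right)+\arcsin\frac{1+2r}3\right].
\]
The coefficients of the three logarithms add up to $(7-3r)/4-r/[2(1-r^2)]$ in $h_\gamma$ and
to $3r^2/[8(1-r^2)]$ in $h_s$. Together with $\rho_\gamma$ they cancel the scale dependence
of $\rho_L+\rho_K$.

At the physical point $r=0.28272$, $L_\pi=-3.4157$, $L_K=-0.8890$, $L_\eta=-0.6215$,
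$j(r)=1.2742$ and $j(-r)=1.3860$. The rational, $j$ and logarithmic parts give
\[
h_\gamma=2.1671-1.1955-2.8848=-1.913,\qquad h_s=0.0249-0.5363-1.0622=-1.574.
\]

\section{Loop integrals}\label{a:int}

We define $\langle g\rangle=-i\mu^{4-d}\int d^dk\,(2\pi)^{-d}g$ and subtract the poles as in
\cite{GL}. Thus $\langle1/(k^2-m^2)\rangle=m^2\ell$ and
$\langle1/(k^2-m^2)^2\rangle\doteq\ell$.

For the $\pi K$ bubble, combining the two denominators gives
\begin{align}
J(\omega_c)&=\left\langle\frac1{(k^2-m_c^2)(\omega_c-\omega)}\right\rangle
=2\int_{-\omega_c}^\infty d\lambda
\left\langle\frac1{(k^2-m_c^2+\omega_c^2-\lambda^2)^2}\right\rangle\nonumber\\
&=\frac{\omega_c}{8\pi^2}\left(1-\log\frac{m_c^2}{\mu^2}\right)
-\frac{\sqrt{m_c^2-\omega_c^2}}{4\pi^2}\arccos\left(-\frac{\omega_c}{m_c}\right).\label{J}
\end{align}
This function is regular at $\omega_c=-m_c$. Its singular part at $\omega_c=m_c$ is
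$-\sqrt{m_c^2-\omega_c^2}/(4\pi)$, which also equals $J(\omega_c)+J(-\omega_c)$. Writing
$\omega=\omega_c-(\omega_c-\omega)$ in the numerator leads to eq.~(\ref{br}).

In the $t$-channel loop a Feynman parameter $y\in[-\frac12,\frac12]$ shifts $l\to l+yn$ and
produces the squared mass $\bar m^2-y\Dp-(\frac14-y^2)t$, where $\bar m^2=m^2-\Dp/2$. The
coefficients of $\ell$ for the various numerators are
\begin{gather}
1\to1,\qquad l^\mu\to0,\qquad l^2\to2\bar m^2-\frac t4,\qquad
l^\mu l^2\to-\frac{\Dp}4\,n^\mu,\nonumber\\
l^\mu l^\nu\to\frac{g^{\mu\nu}}2\left(\bar m^2-\frac t6\right)+\frac{n^\mu n^\nu}{12}.
\label{tint}
\end{gather}

The photon integrals at threshold are
\begin{gather}
\left\langle\frac1{k^2D_P}\right\rangle=\frac{1-L_P}{16\pi^2},\qquad
\left\langle\frac1{k^4D_P}\right\rangle=\frac{3+L_P}{32\pi^2M_P^2},\qquad
\left\langle\frac1{D_KD_\pi}\right\rangle
=\frac1{16\pi^2}\left[1-\frac{mL_\pi+ML_K}\Sigma\right],\nonumber\\
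\left\langle\frac1{k^2D_KD_\pi}\right\rangle
=\frac1{32\pi^2mM}\left[3+\frac{ML_\pi+mL_K}\Sigma\right].\label{phint}
\end{gather}
The last two follow from the first two through $\Sigma k^2=mD_K+MD_\pi$. The infrared pole
has been subtracted in the same way as the ultraviolet one. It cancels against the infrared
pole of the wave function factors. The mass dependence of the three-point function agrees
with eq.~(20) of \cite{KM2}.

\end{document}
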